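# Truncated Bids as Valid Cuts for Price-Match Equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** Day and Lubin (2025) sell valid inequalities (cuts) of the winner determination problem of a combinatorial auction as artificial items. They show that every core outcome then becomes a Walrasian equilibrium, and that every auction has a price-match equilibrium. We give short, independent proofs of both results by writing down the cut: its coefficients are the bids, each reduced by its bidder's surplus and truncated at zero. The proofs use no linear programming duality, and the existence proof does not use the core. For integer bids, the construction yields a price-match equilibrium with one integer cut, at the cost of one extra winner determination per winner.

## 1. Introduction

In a Walrasian Equilibrium (WE), each bidder receives a bundle she likes best at the posted item prices, and items left unsold are free. A Combinatorial Auction (CA), in which bids are placed on bundles of indivisible items, need not have such prices.

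Day and Lubin (2025) restore equilibrium by treating cuts of the winner determination problem as additional items. The result is an *Artificial Walrasian Equilibrium* (AWE). They call it a *price-match equilibrium* (PME) if the seller could lose any one bidder and still earn the same revenue at the same prices, charging nobody more than her bid.

Their main result is that every CA has a PME, and their proof has three steps. Their Theorem 1 supports every core outcome as an AWE. It supposes that a linear program, with a constraint for each maximal allocation, is infeasible, and derives a contradiction from the three families of dual variables. Their Theorem 2 shows that an equilibrium which is not a PME leaves room to lower a payment within the core. Finally, both theorems are applied to a minimum-revenue core (MRC) point.

We replace this with one observation: *a list of prices for the bids is itself a valid cut whenever the efficient allocation maximizes revenue at those prices.* Selling that cut at a price of 1 charges exactly the listed prices. This has two consequences.

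- The core theorem follows from an explicit formula, verified in a few lines (Theorem 1).
- PME existence needs none of the three steps. Start from pay-as-bid prices and discount each winner once, until an allocation without her ties for the highest revenue. Later discounts preserve these ties, which are the required price matches (Theorem 3).

We also prove the second theorem of Day and Lubin and its corollaries, so that no part of their chain of results is lost. No outside result is used.

## 2. Background and Related Literature

Reducing all of a bidder's values by a constant and truncating at zero is a classical device. It gives the truthful strategies of Bernheim and Whinston (1986), and the profit-target or truncation strategies of Ausubel and Milgrom (2002) and Day and Milgrom (2008). Day and Raghavan (2007) separate over the core by solving winner determination with bids reduced by surplus, which is our inequality (1). Niazadeh et al. (2022) use the truncated form of this test to compute approximately bidder-optimal core points.

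Bikhchandani and Ostroy (2002) show that, with one seller, equilibria in personalized bundle prices fill the core; see also Parkes (2006). Truncated values are the standard supporting prices in that setting. Our proof of Theorem 1 uses the same prices. What it adds is that they form a valid cut, so no search for a cut is needed.

The discounting step in Theorem 3 comes from the price adjustment of Parkes and Ungar (2000), who use it to move the final prices of an iterative auction toward Vickrey payments. We apply it to the bids themselves. No price then exceeds its bid, so every tie is a price match.

The AWE and PME concepts, both examples below, and the fact that one real-valued cut suffices are due to Day and Lubin (2025). Theirs are the only earlier proofs of these theorems known to us. Our proof of Theorem 2 shortens their tight-constraint argument but keeps its idea.

## 3. Model Preliminaries

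A seller has a supply vector $c$ of indivisible items, and $\mathcal I$ is a finite set of bidders. Each bid $k\in\{1,\dots,K\}$ has a bidder $i(k)$, a nonnegative integer bundle $a^k\le c$, and a real amount $b_k\ge0$. The bundles are the columns of a matrix $A$, and the amounts form a row vector $b$. Bidding is truthful and in the XOR language: a bidder values a bundle at her highest bid on a bundle contained in it, or at zero if there is none.

We write $z^+=\max(z,0)$, componentwise for vectors. The three theorems are proved in Appendix A.

### 3.1. Winner Determination

An *allocation* is a vector $x\in\{0,1\}^K$ with $Ax\le c$ that selects at most one bid from each bidder. Let $X$ be the set of allocations. Deleting bids from an allocation leaves an allocation. We say that $x$ *avoids* bidder $i$ if it selects none of her bids.

Fix any *efficient* allocation $x^*$, that is, any maximizer of $bx$ over $X$. The bidders it selects are the *winners*. Let $b_i^*$ be the amount of bidder $i$'s winning bid, with $b_i^*=0$ for a loser. For $\mathcal C\subseteq\mathcal I$, let $w(\mathcal C)$ be the largest value of $bx$ over allocations that use only bidders in $\mathcal C$.

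### 3.2. Payments and the Core

Given payments $\rho_i$, with losers paying zero, define revenue, surplus, and *net bids* by

$$R=\sum_i\rho_i,\qquad s_i=b_i^*-\rho_i,\qquad g_k=b_k-s_{i(k)}.$$

A winning bid has $g_k=\rho_{i(k)}$, so $gx^*=R$.

The outcome $(\rho,x^*)$ is in the *core* if $s\ge0$ and $R+\sum_{i\in\mathcal C}s_i\ge w(\mathcal C)$ for every $\mathcal C\subseteq\mathcal I$. Equivalently,

$$s\ge0\quad\text{and}\quad gx\le R\ \text{ for all }x\in X.\tag{1}$$

To obtain (1), take $\mathcal C$ to be the set of bidders selected by $x$. For the converse, take an $x$ attaining $w(\mathcal C)$ and use $s\ge0$. An MRC point minimizes $R$ over the core.

### 3.3. Prices and Equilibrium

A *cut* is an inequality $\phi x\le\phi_0$, with $\phi\ge0$, that holds throughout $X$. It is appended to $Ax\le c$ as an *artificial item* with supply $\phi_0$, of which bid $k$ requires $\phi_k$ units. This does not change $X$. As in Day and Lubin's proof, coefficients may be real; Proposition 1 below makes them integers.

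From now on, $A$ and $c$ include any artificial items. Item prices $p\ge0$ give *bid prices* $\pi=pA$, and each winner pays the price of her winning bid. The pair $(x^*,p)$ is an AWE, or a WE if no cut was added, when

$$pc=\pi x^*,\qquad s\ge0,\qquad \pi\ge g.\tag{2}$$

The first condition says that items in excess supply are free. The second says that nobody prefers the empty bundle. The third, $b_k-\pi_k\le s_{i(k)}$, says that nobody prefers another of her bids. No other bundle needs checking, since adding items to the bid that determines a bundle's value cannot lower its price.

**Definition 1.** A *match* for bidder $i$ is an allocation $x$ that avoids $i$, has $\pi x=\pi x^*$, and selects only bids with $\pi_k\le b_k$. A WE or AWE is a *PME* if every bidder has a match.

The allocation $x^*$ is itself a match for every loser.

## 4. Pricing Truncated Bids as an Artificial Item

### 4.1. Motivation and Example

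Suppose that $\phi\ge0$ and that $x^*$ maximizes $\phi x$ over $X$. Then $\phi x\le\phi x^*$ is a cut. To *price* $\phi$ will mean to sell this cut at price 1 and all natural items at price 0. This gives $\pi=\phi$ and $pc=\phi x^*$. By (2), the result is an AWE exactly when

$$s\ge0\quad\text{and}\quad\phi\ge g.\tag{3}$$

The smallest nonnegative vector with $\phi\ge g$ is $g^+$, the vector of *truncated bids*, so it is the natural one to try.

**Example 1** (Day and Lubin's Example 4). There is one copy of each of three items, and the winning bids are in bold:

$$\begin{aligned}
&\boldsymbol{b_1(AC)=21};\quad b_1(A)=10;\quad b_1(C)=11;\\
&b_2(BC)=20;\quad \boldsymbol{b_2(B)=10};\quad b_2(C)=10;\\
&b_3(AB)=10.
\end{aligned}$$

The MRC payments $\rho=(10,0,0)$ give $s=(11,10,0)$. With the bids numbered as listed, $g=(10,-1,0,10,0,0,10)$. Truncation gives the cut $10x_1+10x_4+10x_7\le10$. Up to scale, this is the cut that Day and Lubin exhibit for these payments.

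### 4.2. A Cut for Every Core Point

The same formula always works.

**Theorem 1.** *Every core outcome $(\rho,x^*)$ is supported by an AWE in which each bidder $i$ pays $\rho_i$. One such AWE is obtained by pricing $\phi=g^+$.*

The next result applies to every equilibrium, whatever its cuts and natural item prices.

**Theorem 2.** *The payments of any WE or AWE are in the core. If bidder $i$ has no match, they remain in the core when $\rho_i$ alone is lowered by a sufficiently small $\epsilon>0$.*

**Corollary 1.** *Every WE or AWE with MRC payments is a PME, and every MRC point is supported by a PME.*

No payment can be lowered at an MRC point, so Theorem 2 gives the first claim. Theorem 1 then gives the second.

**Corollary 2.** *The Vickrey-Clarke-Groves (VCG) payments are supported by a PME if and only if they are MRC payments.*

These payments are $\rho_i^{VCG}=w(\mathcal I\setminus i)-\sum_{j\ne i}b_j^*$, and the core constraint for $\mathcal I\setminus i$ reads $\rho_i\ge\rho_i^{VCG}$. If a PME supports them, they lie in the core by Theorem 2, and hence minimize revenue there. Corollary 1 gives the converse.

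One may want artificial items to be indivisible, like natural ones. If $N\phi$ is integral for a positive integer $N$, it suffices to sell the cut $N\phi x\le N\phi x^*$ at price $1/N$. Appendix B handles irrational coefficients.

**Proposition 1.** *An AWE or PME obtained by pricing $\phi$ can be realized, with the same bid prices, by finitely many cuts with nonnegative integer coefficients. One cut suffices if $\phi$ is rational.*

## 5. Computing PME Prices

A PME can be built directly, without any of the results of Section 4.2.

**Algorithm 1.** Start with $\phi=b$. Give each winner $i$ one turn, in any order:

1. Choose $x^{-i}$ to maximize $\phi x$ among the allocations avoiding $i$.
2. Set $d_i=\phi x^*-\phi x^{-i}$.
3. For each bid $k$ of bidder $i$, set $\phi_k=(b_k-d_i)^+$.

**Example 2** (Day and Lubin's Example 5). There are 17 copies of one item. Bidders 1, 2, and 3 each bid 100 for five copies, and they win. Bidder 4 bids 25 for three copies, and bidder 5 bids 90 for eight.

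| Turn | Bids in $x^{-i}$ | $d_i$ | $\phi$ after the turn | $\phi x^*$ |
|---|---|---|---|---|
| start | | | (100, 100, 100, 25, 90) | 300 |
| 1 | 2, 3, 4 | 75 | (25, 100, 100, 25, 90) | 225 |
| 2 | 3, 4, 5 | 10 | (25, 90, 100, 25, 90) | 215 |
| 3 | 2, 4, 5 | 10 | (25, 90, 90, 25, 90) | 205 |

Under the final $\phi$, all three allocations $x^{-i}$ are worth 205. Each tie has survived the later turns, as it does in every auction.

**Theorem 3.** *Every CA has a PME supporting any given efficient allocation. One is obtained by pricing the output $\phi$ of Algorithm 1, which is integral whenever $b$ is.*

## 6. Conclusions and Future Directions

A single cut, with truncated bids as its coefficients, supports any core point, and one pass through the winners produces a PME. Neither construction solves a linear program, although each turn of Algorithm 1 is a winner determination problem and so is NP-hard in general.

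These results concern existence. They do not replace Day and Lubin's methods for choosing minimally artificial prices and small, interpretable cuts. Nor does Algorithm 1 minimize revenue: it collects 205 in Example 2, where the MRC revenue is 172.5. Its output and matches do give a feasible starting point for their mixed-integer program, and it would be useful to learn whether this speeds up that computation.

## Appendix A: Proofs of Theorems

**Theorem 1.** *Every core outcome $(\rho,x^*)$ is supported by an AWE in which each bidder $i$ pays $\rho_i$. One such AWE is obtained by pricing $\phi=g^+$.*

*Proof.* Given $x\in X$, delete its bids with $g_k<0$ to obtain $y\in X$. By (1),

$$\phi x=gy\le R=gx^*\le\phi x^*.$$

Thus $x^*$ maximizes $\phi x$, and $\phi$ can be priced. Taking $x=x^*$ gives $\phi x^*=gx^*$. Since $\phi\ge g$, every winning bid has $\phi_k=g_k=\rho_{i(k)}$, so the payments are $\rho$. Finally, (3) holds because $s\ge0$ and $g^+\ge g$. ∎

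**Theorem 2.** *The payments of any WE or AWE are in the core. If bidder $i$ has no match, they remain in the core when $\rho_i$ alone is lowered by a sufficiently small $\epsilon>0$.*

*Proof.* By (2), $s\ge0$ and every $x\in X$ satisfies

$$gx\le\pi x=pAx\le pc=R,$$

which proves (1). If $gx=R$, then $\pi x=R$, and $\pi_k=g_k\le b_k$ for every bid in $x$. Such an $x$ is a match for every bidder it avoids.

So if $i$ has no match, she is a winner, and the slack $R-gx$ is positive for each of the finitely many $x$ avoiding her. Lowering $\rho_i$ by $\epsilon$ raises $s_i$, and lowers both $R$ and each of her net bids by $\epsilon$. The slack of $x$ therefore falls by $\epsilon$ if $x$ avoids $i$, and is otherwise unchanged. For small $\epsilon$, (1) still holds. ∎

**Theorem 3.** *Every CA has a PME supporting any given efficient allocation. One is obtained by pricing the output $\phi$ of Algorithm 1, which is integral whenever $b$ is.*

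*Proof.* Call an allocation *best* if it maximizes the current value $\phi x$ over $X$. Initially $x^*$ is best. Suppose it is best, with value $M$, when winner $i$'s turn begins. Then $0\le d_i\le b_i^*$, where the upper bound holds because deleting her bid from $x^*$ leaves an allocation that avoids her.

After the turn, every allocation is worth at most $M-d_i$. Indeed, either it has lost exactly $d_i$, or bidder $i$ now contributes nothing to it, in which case it is worth at most $\phi x^{-i}=M-d_i$. On the other hand, no allocation has lost more than $d_i$. Hence *every best allocation remains best, and $x^{-i}$ is now best too.*

At the end, $x^*$ and all the $x^{-i}$ are best, so $\phi$ can be priced. Winner $i$ pays $b_i^*-d_i$, which gives $s_i=d_i\ge0$. Losers have $s_i=0$ and unchanged coefficients. Thus $\phi=g^+$, and (3) holds. Since $\phi x^{-i}=\phi x^*$ and $\phi\le b$, each $x^{-i}$ is a match for winner $i$, and $x^*$ is a match for every loser. If $b$ is integral, every step of the algorithm preserves integrality. ∎

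## Appendix B: Conversion to Integer Cuts

*Proof of Proposition 1.* The rational case was given in Section 4.2. In general, $\phi$ lies in the cone

$$Q=\{\alpha:\ \alpha\ge0,\ \ \alpha(x^*-x)\ge0\text{ for all }x\in X\},$$

which is defined by finitely many inequalities with integer coefficients. Those tight at $\phi$, read as equations, define a subspace $V$ with a rational basis. The others are strict at $\phi$, so every point of $V$ close enough to $\phi$ lies in $Q$.

In the coordinates of this basis, enclose $\phi$ in a small box with rational corners. The corners are rational points of $Q$, and $\phi$ is a convex combination of them. Clearing denominators gives $\phi=\sum_jq_j\alpha^j$, with $q_j\ge0$ and integer vectors $\alpha^j\in Q$. Discard any zero vectors. The remaining supplies $\alpha^jx^*$ are positive integers, because each single bid is an allocation.

Sell each cut $\alpha^jx\le\alpha^jx^*$ at price $q_j$, and the natural items at price 0. Every artificial item sells out at $x^*$, and the bid prices are still $\phi$. Conditions (2) and all matches are therefore preserved. ∎
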